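\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\sG}{\ensuremath{\mathscr G}}
\newcommand{\eps}{\varepsilon}

\title{A short proof for on-line list colouring of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frieze, Mitsche, P\'erez-Gim\'enez and Pra\l{}at proved that the on-line choice number of $\sG(n,p)$ is asymptotically almost surely asymptotic to the chromatic number when $p$ is bounded away from $1$ and somewhat larger than $n^{-1/3}$. We give a short proof, valid for $np\ge n^{\eps}$, in which their randomised strategy is replaced by a deterministic one with two cases and a single weight function. Adding a queue to this strategy extends the result to all $p$ bounded away from $1$ with $np\to\infty$. In this range, that answers a question of Wang and Zeng.
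\end{abstract}

\maketitle

\section{Introduction}

On-line list colouring, introduced by Schauz~\cite{Schauz} and Zhu~\cite{Zhu}, is a game between Mr.\ Paint and Mrs.\ Correct on a finite graph $G$. Every vertex starts uncoloured, with a supply of $r-1$ erasers. In each round Mr.\ Paint \textbf{presents} a non-empty set $S$ of uncoloured vertices, painted in a new colour. Mrs.\ Correct \textbf{keeps} an independent subset of $S$, which is then coloured for good. She \textbf{erases} the other vertices of $S$, at the cost of one eraser at each of them. She loses if she has no legal reply, and wins once all vertices are coloured. The least $r$ for which she can force a win is the \textbf{paintability} number, or \textbf{on-line choice number}, $\chi_P(G)$. Thus $\chi_P(G)\le x+1$ if she can play so that no vertex is erased more than $x$ times.

\bigskip

We study this game on the \textbf{binomial random graph} $\sG(n,p)$, in which each pair from $\{1,\dots,n\}$ is an edge independently with probability $p=p(n)$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. We write $f\sim g$ for $f=(1+o(1))g$, and $\log$ for the natural logarithm. Throughout,
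$$
d=np \qquad\text{and}\qquad b=1/(1-p).
$$

\bigskip

Let $\chi(G)$ be the \textbf{chromatic number} of $G$. The \textbf{choice number} $\chi_L(G)$ is the least $r$ such that $G$ can be properly coloured from any lists of $r$ colours at its vertices. Mr.\ Paint may reveal fixed lists one colour at a time, and this gives the middle inequality in
\begin{equation}\label{eq:chi}
\chi(G)\le\chi_L(G)\le\chi_P(G)\le\chi(G)\log n+1 .
\end{equation}
The last inequality, for graphs on $n$ vertices, is due to Zhu~\cite{Zhu}.

\bigskip

By the theorems of Bollob\'as~\cite{Bol88} and \L uczak~\cite{Luc91} (see also~\cite{McD90}), if $np\to\infty$ and $p$ is bounded away from $1$, then a.a.s.
\begin{equation}\label{eq:chi2}
\chi(\sG(n,p))\sim\frac{n}{2\log_b(np)} .
\end{equation}
Kahn (see~\cite{Alon93}) showed that a.a.s.\ $\chi_L\sim\chi$ for $p=1/2$, and Alon, Krivelevich and Sudakov~\cite{AKS} conjectured the same whenever $np\to\infty$. After progress in~\cite{Kri,KSVW,KV}, the conjecture was recently proved by Wang and Zeng~\cite{WZ}. For the on-line game, the main theorem of Frieze, Mitsche, P\'erez-Gim\'enez and Pra\l{}at~\cite[Theorem~1]{FMPP} states that a.a.s.\ $\chi_P\sim n/(2\log_b(np))\sim\chi$ if $\eps>0$ is constant and
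\begin{equation}\label{eq:range}
(\log\log n)^{1/3}(\log n)^2n^{-1/3}\ll p\le1-\eps .
\end{equation}
For smaller $p$ with $np\ge(\log n)^{2+\eps}$, they bounded $\chi_P/\chi$ asymptotically by a constant between $2$ and~$4$. Wang and Zeng ask whether a.a.s.\ $\chi_P\sim\chi$ whenever $np\to\infty$.

\bigskip

Our main purpose is a short proof of the following theorem, which covers all of~\eqref{eq:range}.

\begin{thm}\label{thm:main}
Fix $\eps>0$, and let $G\in\sG(n,p)$ with $n^{-1+\eps}\le p\le1-\eps$. Then, a.a.s.,
$$
\chi_P(G)\sim\frac{n}{2\log_b(np)}\sim\chi(G).
$$
\end{thm}

The proof in~\cite{FMPP} sorts the presented sets into large, medium and small ones. Large sets are handled with a tail estimate from~\cite{KSVW}. On the other sets Mrs.\ Correct plays at random, after cutting each medium set into equal independent sets and a remainder, and her chance of failure is estimated vertex by vertex. Here one deterministic rule deals with every set that is not large, and its analysis consists of checking that a total weight never increases.

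The treatment of large sets is not new. Keeping a large independent set in each of them is the idea of Kahn's argument, and is also done in~\cite{FMPP}. To find these sets we use an argument of Wang and Zeng~\cite{WZ}, given in full in Lemma~\ref{lem:large}, which makes the estimate of~\cite{KSVW} unnecessary. Exponential weights are a standard device, and when there are no large sets our strategy just gives Zhu's bound in~\eqref{eq:chi}. The point is that the same weights can be used in all rounds, even though each presented set gets a colouring of its own.

\bigskip

One addition to the strategy gives the result for sparser graphs.

\begin{thm}\label{thm:main2}
The conclusion of Theorem~\ref{thm:main} holds whenever $np\to\infty$ and $p\le1-\eps$ for a constant $\eps>0$.
\end{thm}

This answers the question of Wang and Zeng for $p$ bounded away from $1$; we do not consider $p\to1$. The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:main}, and Theorem~\ref{thm:main2} is proved in Section~\ref{sec:main2}. The only result on random graphs that we quote is~\eqref{eq:chi2}, which is part of the statement and is quoted in~\cite{FMPP} as well. Section~\ref{sec:direct}, which may be skipped, shows how to do without it.

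\section{Preliminaries}

We use two standard inequalities. The first is the \textbf{bounded differences inequality}~\cite{McD89}, in its vertex exposure form. Let $X$ be a function of $\sG(m,p)$ that changes by at most $1$ when the edges at a single vertex are altered. Then, for $y\ge0$,
\begin{equation}\label{eq:bd}
\pr(X\le\ex X-y)\le e^{-2y^2/m}\qquad\text{and}\qquad\pr(X\ge\ex X+y)\le e^{-2y^2/m}.
\end{equation}
The second is \textbf{Finner's generalisation of H\"older's inequality}~\cite{Finner}. Consider finitely many independent random variables, and events $A_1,\dots,A_N$, where $A_i$ is determined by a subset $T_i$ of the variables. If each variable lies in exactly $r\ge1$ of the sets $T_i$, then
\begin{equation}\label{eq:finner}
\pr(A_1\cap\dots\cap A_N)\le\prod_{i=1}^N\pr(A_i)^{1/r}.
\end{equation}

\bigskip

The strategies need only two properties of the graph. They involve a real number $k>0$ and integers $1\le s\le n$ and $D\ge2$.
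\begin{itemize}
\item[(A)] Every set of at least $s$ vertices contains an independent set of size at least $k$.
\item[(B)] Every non-empty set $U$ of at most $s$ vertices spans fewer than $D|U|/2$ edges.
\end{itemize}
Under (B), any set of at most $s$ vertices can be ordered so that each vertex has fewer than $D$ earlier neighbours: put a vertex of minimum degree last, and repeat. Colouring greedily in this order shows that the set induces a $D$-colourable graph.

For the rest of this section, let $G\in\sG(n,p)$ with $d\to\infty$ and $p\le1-\eps$. Fix a constant $0<\gamma<1$, and put
\begin{equation}\label{eq:param}
k=(1-\gamma)\,2\log_b d,\qquad s=\left\lceil\frac{n}{\log^3d}\right\rceil,\qquad D=2\lceil3sp\rceil\sim\frac{6d}{\log^3d}.
\end{equation}
We write $\alpha(H)$ for the largest size of an independent set in a graph $H$.

The next lemma and its proof are those of Wang and Zeng~\cite[Lemma~3.2]{WZ}, with different parameters. The step for which we use~\eqref{eq:finner} is a case of a known inequality for hereditary properties~\cite[Theorem~5]{Bol98}.

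\begin{lem}\label{lem:large}
A.a.s.\ $G$ satisfies {\rm(A)}.
\end{lem}

\begin{proof}
Let $m=\lceil n/\log^7d\rceil$, $t=\lfloor(1-\gamma/2)m/k\rfloor$ and $H\in\sG(m,p)$. Let $X$ be the largest order of a $t$-colourable induced subgraph of $H$. Since $\log(mp)\sim\log d\to\infty$, formula~\eqref{eq:chi2} gives $\chi(H)\sim(1-\gamma)m/k$ a.a.s. So $X=m$ a.a.s., and
\begin{equation}\label{eq:mean}
\ex X\sim m.
\end{equation}
If $\alpha(H)<k$, then $X\le tk\le(1-\gamma/2)m\le\ex X-\gamma m/4$ for large $n$. Altering the edges at one vertex changes $X$ by at most $1$, so~\eqref{eq:bd} gives $\pr(\alpha(H)<k)\le e^{-\gamma^2m/8}$.

Now fix a set $S$ of $s$ vertices of $G$. If $\alpha(G[S])<k$, then $\alpha(G[U])<k$ for each of the $\binom sm$ subsets $U\subseteq S$ of size $m$. Every pair in $S$ lies in exactly $\binom{s-2}{m-2}$ of these subsets, and $\binom sm/\binom{s-2}{m-2}\ge s^2/m^2$. Hence, by~\eqref{eq:finner},
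$$
\pr\big(\alpha(G[S])<k\big)\le\exp\left(-\frac{\gamma^2s^2}{8m}\right).
$$
As $s^2/m\sim n\log d$, a union bound over the at most $2^n$ choices of $S$ finishes the proof.
\end{proof}

The second property is a routine first moment calculation.

\begin{lem}\label{lem:small}
A.a.s.\ $G$ satisfies {\rm(B)}.
\end{lem}

\begin{proof}
Since $D\ge2esp$, the expected number of sets violating (B) is at most
$$
\sum_{u=1}^s\binom nu\binom{\binom u2}{Du/2}p^{Du/2}
\le\sum_{u=1}^s\left(\frac{en}{u}\Big(\frac{u}{2s}\Big)^{D/2}\right)^u
\le\sum_{u\ge1}\left(\frac{en}{s}\,2^{-D/2}\right)^u .
$$
This is $o(1)$, because $n/s\le\log^3d$ and $D\sim6d/\log^3d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The lower bound is given by~\eqref{eq:chi} and~\eqref{eq:chi2}. The upper bound comes from the following deterministic statement.

\begin{lem}\label{lem:game}
If a graph $G$ on $n$ vertices satisfies {\rm(A)} and {\rm(B)}, then $\chi_P(G)\le n/k+D\log n+1$.
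\end{lem}

\begin{proof}
Every vertex starts with weight $1$. Call a presented set $S$ \textbf{large} if $|S|\ge s$, and \textbf{small} otherwise.

If $S$ is large, Mrs.\ Correct keeps an independent set of size at least $k$ and leaves the weights unchanged. The kept sets are disjoint, so this happens at most $n/k$ times.

If $S$ is small, she takes a proper $D$-colouring of $G[S]$ and keeps a colour class of largest weight. She sets the weights on this class to $0$, and multiplies the weight of each erased vertex by $D/(D-1)$. The erased vertices carried at most a fraction $(D-1)/D$ of the weight of $S$. So the total weight does not increase, and is always at most $n$. Just after its $j$-th erasure from a small set, a vertex has weight $(1-1/D)^{-j}\ge e^{j/D}$. Hence $j\le D\log n$, and no vertex is erased more than $n/k+D\log n$ times in all.
\end{proof}

Now let $G\in\sG(n,p)$ be as in Theorem~\ref{thm:main}, and take the parameters~\eqref{eq:param}. We have $\log n\le\eps^{-1}\log d$, so Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:game} show that a.a.s.
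\begin{equation}\label{eq:final}
\chi_P(G)\le\frac1{1-\gamma}\cdot\frac{n}{2\log_bd}+O\left(\frac{d}{\log^2d}\right).
\end{equation}
Since $\log b\ge p$, we have $n/\log_bd\ge d/\log d$, and the error term is negligible. As $\gamma$ can be taken arbitrarily small, Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:main2}

Only the factor $\log n$ in Lemma~\ref{lem:game} stands in the way of smaller $p$. To reduce it, Mrs.\ Correct moves the few vertices of large weight to a queue, where they get priority. She also adds the vertices with many neighbours in the queue. This closure step is familiar from work on the concentration of the chromatic number~\cite{AK}; here it is carried out on-line.

\begin{lem}\label{lem:game2}
If a graph $G$ on $n$ vertices satisfies {\rm(A)} and {\rm(B)}, then $\chi_P(G)\le n/k+D\log(2n/s)+2D$.
\end{lem}

\begin{proof}
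Mrs.\ Correct maintains the weights from Lemma~\ref{lem:game} and an ordered set $Q$ of vertices, the \textbf{queue}. The queue is initially empty, and no vertex ever leaves it, even after being coloured.

When a set $S$ is presented, she goes through $S\cap Q$ in order and keeps each vertex that has no neighbour among those already kept in this round. Let $R$ be the set of vertices of $S\setminus Q$ with no neighbour among these kept vertices. If $R$ is non-empty, she answers it as in Lemma~\ref{lem:game}, changing weights on $R$ only. The two kept sets together are independent, and she erases the rest of $S$. As before, the total weight is always at most $n$.

After the round, she adds vertices from outside $Q$ to $Q$, one at a time, for as long as one of the following rules applies:
\begin{itemize}
\item[(i)] add a vertex of weight at least $2n/s$;
\item[(ii)] add a vertex with at least $D$ neighbours in $Q$.
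\end{itemize}
Weights in $Q$ never change, so rule (i) is used at most $s/2$ times in the whole game. If $|Q|$ ever reached $s$, then rule (ii) would have been used at least $s/2$ times. In that case $Q$ would span at least $Ds/2$ edges, contrary to (B). So $|Q|<s$ throughout.

She can therefore order the vertices just added so that each has fewer than $D$ earlier neighbours among them, and she places them in this order at the end of the queue. Each of them also has fewer than $D$ neighbours in the old queue, as otherwise rule (ii) would have added it sooner. Thus, between rounds, every vertex of $Q$ has at most $2D-2$ earlier neighbours in $Q$, and every other vertex has at most $D-1$ neighbours in $Q$.

\medskip

We now count the erasures of a vertex $v$. If $v$ is erased while $v\notin R$, then some neighbour $u\in Q$ of $v$ is kept in that round. Either $v$ never joins the queue, or $u$ precedes $v$ in the final queue. So there are at most $2D-2$ possible vertices $u$, and each is kept only once.

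The set $R$ is large in at most $n/k$ rounds. Finally, suppose that $v$ is erased from a small set $R$ exactly $j\ge1$ times. Just before the last of these erasures $v$ is outside $Q$, so its weight is less than $2n/s$. This weight is at least $e^{(j-1)/D}$, and hence $j\le D\log(2n/s)+1$. In total, $v$ is erased at most $n/k+D\log(2n/s)+2D-1$ times.
\end{proof}

With the parameters~\eqref{eq:param}, we have $D\log(2n/s)+2D=O(d\log\log d/\log^3d)$. So Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:game2} give~\eqref{eq:final} a.a.s.\ whenever $d\to\infty$ and $p\le1-\eps$. Theorem~\ref{thm:main2} now follows in the same way as Theorem~\ref{thm:main}. \qed

\section{Proof of Formula~(\ref{eq:chi2})}\label{sec:direct}

We used~\eqref{eq:chi2} twice: for the lower bound on $\chi(G)$, and to obtain~\eqref{eq:mean}. We now prove both facts directly. Both theorems, and with them~\eqref{eq:chi2}, then rest on~\eqref{eq:bd} and~\eqref{eq:finner} alone. Combining a weak second moment bound with concentration is an idea of Frieze~\cite{Fri}, and the second moment of the number of colourings was studied by Achlioptas and Naor~\cite{AN}. A crude estimate is enough here. Note that $p\le\log b\le p/\eps$.

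\medskip

For the lower bound, let $r=\lceil2\log_bd\rceil+1$. The expected number of independent sets of size $r$ in $G$ is at most $(en/r)^rb^{-\binom r2}\le(e/(rp))^r=o(1)$, since $rp\ge2\eps\log d$. So a.a.s.\ $\chi(G)\ge n/r\sim n/(2\log_bd)$.

\medskip

For~\eqref{eq:mean}, keep the notation of Lemma~\ref{lem:large}, and put $\ell=\lfloor m/t\rfloor$, $h=t\ell$ and $x=\ell/t$. Then $t=\Theta(d/\log^8d)$, $\ell\sim k/(1-\gamma/2)\to\infty$ and $h\sim m$. For large $n$ we also have
\begin{equation}\label{eq:sub}
b^{\ell/2}=d^{(1-\gamma)/(1-\gamma/2)+o(1)}\le t^{1-\gamma/2}.
\end{equation}
Let $Z$ count the ordered partitions of the first $h$ vertices of $H$ into $t$ independent sets of size $\ell$. Classify pairs of partitions by the sizes $a_{ij}$ of the intersections of their parts. This gives
$$
\frac{\ex Z^2}{(\ex Z)^2}=\frac{(\ell!)^{2t}}{h!}\sum_{(a_{ij})}\prod_{i,j}\frac{b^{\binom{a_{ij}}2}}{a_{ij}!}
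\le\frac{(\ell!)^{2t}}{h!\,x^h}\,f^{t^2},
\qquad\text{where}\quad f=\sum_{a=0}^{\ell}\frac{x^ab^{\binom a2}}{a!}.
$$
The first sum is over non-negative integer $t\times t$ matrices with all row and column sums equal to $\ell$. For the inequality we used $\sum a_{ij}=h$, and then let the entries range freely over $\{0,\dots,\ell\}$. By Stirling's formula and $hx=\ell^2$, the factor in front of $f^{t^2}$ is $e^{-h+o(h)}$.

If $a\le\max\{1,\ell/\log^2t\}$, then $b^{\binom a2}\le e^{a/\log t}$ by~\eqref{eq:sub}. So these terms contribute at most $\exp(xe^{1/\log t})$ to $f$. For the remaining $a$ we use $b^{\binom a2}\le(b^{\ell/2})^{a-1}$, $a!\ge(a/e)^{a-1}$ and~\eqref{eq:sub} to get
$$
\frac{x^ab^{\binom a2}}{a!}\le x\left(\frac{e\ell\,b^{\ell/2}}{at}\right)^{a-1}\le x\left(et^{-\gamma/2}\log^2t\right)^{a-1}.
$$
As $a\ge2$, these terms contribute $o(x)$. Hence $f\le e^{(1+o(1))x}$ and $f^{t^2}\le e^{h+o(h)}$. By the Cauchy--Schwarz inequality,
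$$
\pr(X\ge h)\ge\pr(Z>0)\ge\frac{(\ex Z)^2}{\ex Z^2}\ge e^{-o(m)}.
$$
The second inequality in~\eqref{eq:bd} now forces $\ex X\ge h-o(m)$. Since $X\le m$ and $h\sim m$, this proves~\eqref{eq:mean}. \qed

\end{document}
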